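# SHARP RATES FOR THE PARAMETRIC BOOTSTRAP DISTRIBUTION OF THE EBLUP, WITH APPLICATIONS TO PREDICTION INTERVALS

Claude

*Autonomous unpublished manuscript*

Consider a Gaussian linear mixed model with $n$ observations, $p$ fixed effects and $k$ variance parameters. Chatterjee, Lahiri and Li (2008) bounded the error of the parametric bootstrap distribution of the studentized EBLUP by $O_P(d^3n^{-3/2})$, for $d=p+k=o(n^{1/2})$. For analytic covariance structures and the usual estimators, we show that the error in this range is $O(dn^{-3/2})$, even in total variation, and we prove a matching minimax lower bound. With REML estimation and a suitable scale, $d$ can be replaced by $k$, and $p$ may be proportional to $n$. The uncalibrated prediction interval then has coverage error $O(k^2/n^2)$ whenever $k=o(n)$. Iterated calibration reduces this to $O(\exp[-c\min\{n^{1/3},(n/k)^{1/2}\}])$.

**1. Introduction.** Surveys rarely contain enough observations from each small area to support a direct estimate. The standard remedy is to link the areas through a mixed model and report the empirical best linear unbiased predictor (EBLUP). An accompanying interval must allow for the estimation of the model parameters. These may be numerous, so it matters how accuracy depends on their number.

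We study the model

$$Y=X\beta+Zv+e,\qquad v\sim N(0,D(\psi)),\quad e\sim N(0,R(\psi)),\tag{1.1}$$

where $Y\in\mathbb R^n$, $\beta\in\mathbb R^p$, $\psi\in\mathbb R^k$, and $v$ and $e$ are independent. Chatterjee, Lahiri and Li (2008), henceforth CLL, proposed to estimate the law of the studentized prediction error by the parametric bootstrap. We determine the accuracy of their method.

Our bounds involve an effective dimension $\kappa$. Under the design conditions of CLL, imposed near the true parameter, $\kappa=O(d)$ for maximum likelihood (ML) and $\kappa=O(k)$ for restricted maximum likelihood (REML). The orders of the errors compare as follows.

| | CLL | This paper |
|---|---|---|
| Range | $d^2/n\to0$ | $\kappa/n\to0$ |
| Distance | Kolmogorov | total variation |
| Bootstrap distribution | $d^3n^{-3/2}$ | $\kappa n^{-3/2}+\kappa^2n^{-2}$ |
| Coverage | $d^3n^{-3/2}$ | $\kappa^2n^{-2}$ |
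| Coverage after one calibration | $d^5n^{-5/2}$ (stated without proof) | $\kappa^3n^{-3}$ |

The rate $\kappa n^{-3/2}$ is minimax. The ordinary bootstrap attains it for $\kappa=O(n^{1/2})$, and a bias-corrected version attains it for $\kappa=o(n/\log^2n)$. Our regularity conditions differ from those of CLL; Remark 1 compares them.

Section 2 reviews earlier work. Section 3 states the upper bounds, and Section 4 gives the example behind the lower bound. Proofs are in the Appendix.

## 2. A review of earlier accuracy results.

2.1. *Approximating the distribution of the EBLUP.* The bound of CLL is the best we know for model (1.1) in growing dimension. Their method was extended to adjusted likelihood estimators by Li and Lahiri (2010), to multivariate Fay–Herriot models by Saegusa, Sugasawa and Lahiri (2020), and to nonnormal area-level models by Chen, Hirose and Lahiri (2024). These papers keep the dimension fixed.

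Koltchinskii and Zhilova (2021) analyzed iterated bootstrap bias correction for smooth functionals of the parameters of a high-dimensional i.i.d. normal sample. We borrow their bias operator, and their idea of representing an estimator as a smooth random function of the parameter. In our problem the functional is itself an unknown sampling distribution. The main task is to show that its departure from normality, with all its derivatives, is of order $\kappa/n$ up to a negligible remainder.

2.2. *Coverage of prediction intervals.* The three extensions above obtain coverage error $O(n^{-3/2})$ with $n$ areas, in the last case when a pivot exists. Yoshimori and Lahiri (2014) reach that order without resampling.

In fixed dimension, the order $n^{-2}$ is familiar for bootstrap calibration of prediction limits; see Beran (1990) and Hall, Peng and Tajvidi (1999). Sjöstedt-de Luna and Young (2003) study such calibration for kriging. Hall and Maiti (2006) obtain $O(n^{-2})$, and $O(n^{-3})$ after a second calibration, for a small area interval centered at the regression estimator. We therefore claim no novelty for these powers of $n$ alone. What Theorem 3.2 adds is their validity for the EBLUP in (1.1), with explicit dependence on the dimension and on the number of calibrations.

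**3. Bootstrap accuracy in a general linear mixed model.** Let $\Psi\subset\mathbb R^k$ be the parameter set and $\psi_0$ the true value. Assume that $D$ and $R$ are positive definite on $\Psi$ and that $X$ has rank $p$. Write $\Sigma=R+ZDZ^T$, and let $P$ be the orthogonal projection onto the columns of $X$.

The target is $T=\mathbf c^T(X\beta+Zv)$, where $Z^T\mathbf c\neq0$. Put $m=\Sigma^{-1}R\mathbf c$. Given $Y$, the target is normal with mean and variance

$$\mathbf c^TY-m^T(Y-X\beta),\qquad \sigma_T^2=\mathbf c^T(R-R\Sigma^{-1}R)\mathbf c.\tag{3.1}$$

Inserting the generalized least squares estimator of $\beta$ in (3.1) gives the BLUP $\tilde\mu(\psi)$. Its mean squared error is

$$s^2(\psi)=\sigma_T^2+m^TX(X^T\Sigma^{-1}X)^{-1}X^Tm.$$

We allow any family $\mu(\psi)$ of linear unbiased predictors and any scale $\sigma(\psi)>0$. Three versions are of particular interest.

- (I) Ordinary least squares in (3.1), with scale $\sigma_T$. This is the version in CLL's theorem.
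- (II) The BLUP, with scale $\sigma_T$.
- (III) The BLUP, with scale $s$.

Let $\hat\psi\in\Psi$ be an estimator that is unchanged when a vector in the column space of $X$ is added to $Y$. All maps are assumed measurable. Define

$$H=\{T-\mu(\hat\psi)\}/\sigma(\hat\psi).$$

Its law $\mathcal L(\psi)$ does not depend on $\beta$. The true law is $\mathcal L_n=\mathcal L(\psi_0)$, and the parametric bootstrap approximation is $\mathcal L_n^*=\mathcal L(\hat\psi)$.

We also consider iterated versions, following the principle of Hall and Martin (1988). For distributions, put

$$\mathcal Bf(\psi)=f(\psi)-\mathbb E_\psi f(\hat\psi),\qquad \mathcal L_n^{(J)}=\sum_{j=0}^{J-1}(\mathcal B^j\mathcal L)(\hat\psi).$$

This is a signed measure, and $\mathcal L_n^{(1)}=\mathcal L_n^*$. For prediction limits of level $\alpha\in(0,1)$, start from the normal quantile $Q_0\equiv\Phi^{-1}(\alpha)$ and set

$$Q_{j+1}=Q_j+u_j,\qquad u_j(\psi)=\inf\{u:\mathbb P_\psi(H\le Q_j(\hat\psi)+u)\ge\alpha\}.\tag{3.2}$$

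Thus $Q_1(\hat\psi)$ is the ordinary bootstrap quantile, and $Q_J(\hat\psi)$ has been calibrated $J-1$ times.

To state the assumptions, we remove the fixed effects. Choose an $n\times(n-p)$ matrix $K$ with $K^TX=0$ and $K^T\Sigma(\psi_0)K=I$. Put

$$W=K^TY,\qquad U=\{T-\tilde\mu(\psi_0)\}/s(\psi_0).$$

Let $\Gamma(\psi)$ be the covariance matrix of $(U,W)$, and $V(\psi)$ that of $W$. The BLUP error is uncorrelated with error contrasts, so $\Gamma(\psi_0)=I$.

Two linear unbiased predictors differ by a linear function of $W$. We may therefore define $b$ and $w$ by

$$T-\mu(\psi)=s(\psi_0)\{U-b(\psi)^TW\},\qquad \sigma(\psi)=s(\psi_0)w(\psi).$$

Write $\tilde b,\tilde w$ for these functions in version (III). Since the BLUP minimizes the prediction variance,

$$U\mid W\sim N(\tilde b(\psi)^TW,\tilde w(\psi)^2)\quad\text{under }\mathbb P_\psi.\tag{3.3}$$

We use $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. For a signed measure, $\|\nu\|_{TV}=\sup_A|\nu(A)|$. Let $B(r)=\{z\in\mathbb C^k:|z-\psi_0|<r\}$. Transposition never includes conjugation.

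In the following assumptions, $L\ge1$ and $r_0\in(0,1]$ are fixed, while $N$ and $\kappa\ge k\ge1$ may depend on $n$. In our applications $N=n$. The real points of $B(r_0)$ lie in $\Psi$.

1. $\Gamma$ extends holomorphically to $B(r_0)$, where $\|\Gamma-I\|\le1/4$ and $\|V-I\|_F\le LN^{1/2}$.

   Consequently $\tilde b$ and $\tilde w$ extend as well, with $|\tilde b|\le1/3$ and $|\tilde w^2-1|\le1/3$.

2. $b$ and $w$ extend holomorphically to $B(r_0)$, where
$$|b-\tilde b|^2+|w-\tilde w|\le L\kappa/N.$$

3. There is an estimating function
$$S_j(t;W)=W^TA_j(t)W-\operatorname{tr}\{A_j(t)V(t)\}+g_j(t),\qquad j\le k.$$
The symmetric matrices $A_j$ and the vector $g$ are holomorphic on $B(r_0)$ and real at real points. With $A_u=\sum u_jA_j$, they satisfy
$$\|A_u\|\le L|u|,\qquad \|A_u\|_F\le LN^{1/2}|u|,\qquad |g|\le L\kappa.$$
The matrix $\mathcal I_{ij}=N^{-1}\operatorname{tr}\{A_i(\psi_0)\partial_jV(\psi_0)\}$ satisfies $\|\mathcal I^{-1}\|\le L$.

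4. For each $\gamma\in(0,r_0/2)$ there is $c_\gamma>0$ such that, for large $n$ and all real $\psi\in B(r_0/2)$,
$$\mathbb P_\psi\{|\hat\psi-\psi|<\gamma,\ S(\hat\psi;W)=0\}\ge1-e^{-c_\gamma N}.$$

Proposition 3.1 verifies these from conditions on the model. All bounds below hold for large $n$. Their constants depend only on those in the assumptions and, in Theorem 3.2, on $\alpha$. For a sufficiently small such constant $c_0$, put

$$J_n=\lfloor c_0\min\{(N/\kappa)^{1/2},N^{1/3}\}\rfloor.$$

THEOREM 3.1. *Suppose that Assumptions 1–4 hold and $\kappa/N\to0$. Then*

$$\mathbb E\|\mathcal L_n^*-\mathcal L_n\|_{TV}\le C\left(\kappa N^{-3/2}+\kappa^2N^{-2}\right).\tag{3.4}$$

*More generally, for $1\le J\le J_n$,*

$$\mathbb E\|\mathcal L_n^{(J)}-\mathcal L_n\|_{TV}\le C\frac\kappa N\left\{N^{-1/2}+\left(\frac{CJ^2\kappa}N\right)^J\right\}.\tag{3.5}$$

If $\kappa=o(N/\log^2N)$, the choice $J=\lceil\log N\rceil$ gives $O(\kappa N^{-3/2})$.

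THEOREM 3.2. *Under the same conditions, for fixed $\alpha\in(0,1)$ and $1\le J\le J_n$,*

$$\left|\mathbb P\{T\le\mu(\hat\psi)+Q_J(\hat\psi)\sigma(\hat\psi)\}-\alpha\right|\le C\frac\kappa N\left(\frac{CJ^2\kappa}N\right)^J+Ce^{-cN/J^2}.\tag{3.6}$$

*Moreover, $|Q_J(\hat\psi)-\Phi^{-1}(\alpha)|\le C\kappa/N$ with probability at least $1-Ce^{-cN/J^2}$.*

For fixed $J$ the coverage error is $O\{(\kappa/N)^{J+1}\}$. For $J=J_n$ it is at most

$$C\exp[-c\min\{(N/\kappa)^{1/2},N^{1/3}\}].$$

Applying the theorem at two fixed levels gives the same bounds for two-sided intervals. By its last assertion, calibration changes their length only by a factor $1+O_P(\kappa/N)$.

For the standard procedures we use the following conditions.

(a) $\Psi$ is compact and contains the real ball of radius $1/L$ about $\psi_0$. On $\Psi$, the eigenvalues of $D$ and $R$ are at least $1/L$. Both matrices extend holomorphically to the complex $1/L$-neighborhood of $\Psi$, where $\|D\|,\|R\|,\|\Sigma\|\le L$.

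(b) For $\psi,\psi'\in\Psi$,
$$\|(I-P)\{\Sigma(\psi)-\Sigma(\psi')\}(I-P)\|_F^2\ge n|\psi-\psi'|^2/L.$$

For a sufficiently small fixed $r_0$, define the leverage of the target by

$$h=\sup_{z\in B(r_0)}|Pm(z)|^2/\sigma_T^2(\psi_0).$$

PROPOSITION 3.1. *Assume* (a) *and* (b), *and let $\hat\psi$ be a global ML or REML maximizer over $\Psi$. Then Assumptions 1–4 hold, possibly with a larger $L$, for $N=n$ and the following $\kappa$, provided that it is $o(n)$.*

| | Versions (I), (II) | Version (III) |
|---|---|---|
| REML | $k+nh$ | $k$ |
| ML | $d+nh$ | $d$ |

COROLLARY 3.1. *Consider the Fay–Herriot model, in which $Z=I$, $D=\psi I$ and $R$ is known and diagonal. Suppose that the diagonal entries of $R$ lie in a fixed compact subset of $(0,\infty)$. Estimate $\psi$ by REML over a fixed compact interval in $(0,\infty)$ whose interior contains $\psi_0$. Let $T$ be the mean of area $i$.*

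(i) *In version* (III), *if $\limsup p/n<1$, the bootstrap distribution has error $O(n^{-3/2})$ and the equal-tailed bootstrap interval has coverage error $O(n^{-2})$. No leverage condition is needed.*

(ii) *In versions* (I) *and* (II), *if $1\le p=o(n)$ and $P_{ii}=O(p/n)$, these errors are $O(pn^{-3/2}+p^2n^{-2})$ and $O(p^2n^{-2})$.*

Indeed, (b) holds because $\|I-P\|_F^2=n-p$. Also, $m(z)$ is a bounded multiple of the $i$th coordinate vector, so $h=O(P_{ii})$.

REMARK 1 (On the assumptions). CLL ask for three derivatives of the covariance structure, whereas we ask for analyticity. Analyticity is automatic for covariances affine in $\psi$, which include the ANOVA, nested error and Fay–Herriot models. CLL also postulate moment properties of $\hat\psi$, whereas we specify an estimating equation and derive what is needed. Thus our theorem does not cover every model and estimator that their assumptions admit.

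Their conditions (3.4), (3.5) and (3.9), with their lower bound on $\sigma_T^2$, give $h=O(1/n)$ when imposed on $B(r_0)$. To see this, note that $|Pm|^2\le|X^Tm|^2/\lambda_{\min}(X^TX)$ and $m=\mathbf c-\Sigma^{-1}ZDZ^T\mathbf c$. Hence, under REML, $p$ disappears from the bounds for their own statistic.

REMARK 2 (On the method of proof). Conditioning on the data to obtain an expected normal probability is the first step of CLL's proof. The use of error contrasts and sign symmetry goes back to Kackar and Harville (1984). We continue the conditional probability to complex parameter values, so that one bound controls all derivatives without factors of $k$. Iterating on shrinking complex domains, and stopping when the remainder is exponentially small, is a classical device in perturbation theory; see Neishtadt (1984).

REMARK 3 (On calibration). The results concern the ideal bootstrap and exclude Monte Carlo error. Deep nesting is expensive, so the case of growing $J$ is mainly of theoretical interest. We do not claim that the coverage bounds are optimal.

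**4. An example attaining the rate.** Let $1\le p\le n/2$, $k\ge1$ and $h_0\ge0$, with $\kappa=k+nh_0=o(n)$. Take any $X$ of rank $p$. Put $n'=n-p$, and let the columns of $K_0$ be an orthonormal basis of the range of $I-P$.

For large $n$, the Appendix constructs symmetric matrices $G_1=I,G_2,\dots,G_k$ of order $n'$ such that

$$\operatorname{tr}(G_iG_j)=n'\delta_{ij},\qquad \Big\|\sum u_jG_j\Big\|\le C_G|u|,\tag{4.1}$$

where $C_G$ is an absolute constant. Put $G_1^+=I_n$ and $G_j^+=K_0G_jK_0^T$ for $j\ge2$. The model is

$$Z=R=I_n,\qquad D(\psi)=\sum_j\psi_jG_j^+.$$

Let $\Psi_0=\{(\theta,0,\dots,0):1\le\theta\le2\}$, and let $\Psi$ be its closed $1/(2C_G)$-neighborhood. The estimator $\hat\psi$ is the projection onto $\Psi$ of the unbiased moment estimator

$$\tilde\psi_j=Y^TK_0G_jK_0^TY/n'-\delta_{j1}.$$

Since $\operatorname{tr}\sum G_j^2=n'k$, some unit vector $\mathbf c_2$ has $\sum|G_j\mathbf c_2|^2\ge k$. Take a unit vector $\mathbf c_1$ in the column space of $X$, and set

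$$\mathbf c=h_0^{1/2}\mathbf c_1+(1-h_0)^{1/2}K_0\mathbf c_2.$$

We use version (I). It coincides with (II), because $\Sigma$ commutes with $P$.

THEOREM 4.1. *This model satisfies Assumptions 1–4 with $N=n$ and $\kappa=k+nh_0$, uniformly over $\psi_0\in\Psi_0$. For large $n$, every statistic $\hat F=\hat F(Y)$ satisfies*

$$\sup_{\psi\in\Psi_0}\mathbb P_\psi\left\{|\hat F-\mathbb P_\psi(H\le1)|\ge\frac{\kappa}{80n^{3/2}}\right\}\ge\frac13,$$

*even if $\beta=0$ is known.*

Together with Theorem 3.1, this identifies the minimax rate as $\kappa n^{-3/2}$ whenever $\kappa=o(n/\log^2n)$. For $h_0=0$ all three versions coincide, and the rate is $kn^{-3/2}$. For $h_0=p/n$, the average leverage of an observation, it is $dn^{-3/2}$.

## APPENDIX

Put $\varepsilon=(\kappa/N)^{1/2}$, so that $N^{-1/2}\le\varepsilon\to0$. The constants $C,c$ may change from line to line but never depend on $J$. Let $\xi\sim N(0,I_{n-p})$, and let $\phi$ be the standard normal density.

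We use three standard facts. First, a real Lipschitz function on a subset of Euclidean space extends to the whole space with the same constant. Second, a real $\lambda$-Lipschitz function of $\xi$ has variance at most $\lambda^2$, and its centered moment generating function at $y$ is at most $e^{\lambda^2y^2/2}$; see Boucheron, Lugosi and Massart (2013).

Third, suppose that $f$ is holomorphic and bounded in norm by 1 on the ball of radius $\delta$ about $z$. Cauchy's inequalities on complex lines give, for $|y|\le\delta/2$,

$$\|f'(z)\|\le\frac1\delta,\quad |f(z+y)-f(z)|\le\frac{2|y|}\delta,\quad |f(z+y)-f(z)-f'(z)y|\le\frac{2|y|^2}{\delta^2}.\tag{A.1}$$

These bounds are free of the dimension.

LEMMA A.1. *Let $\mathcal D$ be a product of open balls of total complex dimension at most $3k$, and let $\mathcal D'$ be the concentric product with halved radii. Let a symmetric matrix $F$ and a vector $a$ be holomorphic on $\mathcal D$, with $\|F\|+N^{-1/2}\|F\|_F+|a|\le C$. There is $C_0$ such that, for $C_0\varepsilon\le x\le1$,*

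$$\mathbb P\Big\{\sup_{\mathcal D'}|\xi^TF\xi-\operatorname{tr}F|>Nx\Big\}+\mathbb P\Big\{\sup_{\mathcal D'}|a^T\xi|>N^{1/2}x\Big\}\le Ce^{-cNx^2},$$

$$\mathbb P\Big\{\sup_{\mathcal D'}|F\xi|>C_0N^{1/2}\Big\}\le e^{-N}.$$

PROOF. If $f$ is holomorphic and $\lambda>0$, then $e^{\lambda|f|}$ is plurisubharmonic. Its value at $y\in\mathcal D'$ is at most its average over the translate of $\mathcal D'$ centered at $y$. That translate lies in $\mathcal D$ and has relative volume at least $64^{-k}$. For random $f$, Fubini's theorem therefore gives

$$\mathbb E\exp\Big(\lambda\sup_{\mathcal D'}|f|\Big)\le64^k\sup_{y\in\mathcal D}\mathbb Ee^{\lambda|f(y)|}.$$

Let $f$ be $\xi^TF\xi-\operatorname{tr}F$ or $N^{1/2}a^T\xi$. Separating real and imaginary parts, and diagonalizing the quadratic forms, gives $\mathbb Ee^{\lambda|f|}\le4e^{CN\lambda^2}$ for $\lambda\le c$. Apply Markov's inequality with $\lambda$ a small multiple of $x$. The factor $64^k$ is absorbed because $k\le Nx^2/C_0^2$.

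Finally, $|F\xi|$ is $C$-Lipschitz in $\xi$ and has mean at most $CN^{1/2}$. Hence $\mathbb E\exp(N^{1/2}|F\xi|)\le e^{CN}$, and the same argument gives the last bound. $\square$

We represent the data at parameter $z$ by $W_z=V(z)^{1/2}\xi$, defining the square root by its binomial series. For $z,t\in B(r_0)$, put

$$F_u(z,t)=V(z)^{1/2}A_u(t)V(z)^{1/2},\qquad a(z,t)=V(z)^{1/2}\frac{b(t)-\tilde b(z)}{\tilde w(z)}.$$

Then

$$N^{-1}S(t;W_z)=\zeta(z,t)+\nu(z,t)+g(t)/N,\tag{A.2}$$

where

$$u^T\zeta=N^{-1}(\xi^TF_u\xi-\operatorname{tr}F_u),\qquad u^T\nu=N^{-1}\operatorname{tr}[A_u(t)\{V(z)-V(t)\}].$$

The functions $a$ and $\nu$ are holomorphic and bounded by $C$. Also $|a(z,z)|\le C\varepsilon$, $\nu(z,z)=0$ and $\partial_t\nu(\psi_0,\psi_0)=-\mathcal I$. By (A.1), applied to $\nu$ and then to its derivative, we can fix $r\le r_0/8$ such that

$$\|I+\mathcal I^{-1}\partial_t\nu(z,t)\|\le1/4\qquad\text{on }B(2r)^2.\tag{A.3}$$

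With suprema over $z,t\in B(r_0/2)$ and $|u|<1$, define

$$\tau=\varepsilon+\sup|\zeta|+N^{-1/2}\sup|a^T\xi|,\qquad E_x=\{\tau\le x,\ \sup|F_u\xi|\le C_0N^{1/2}\}.$$

These events are symmetric under $\xi\mapsto-\xi$. After enlarging $C_0$, Lemma A.1 gives

$$\mathbb P(E_x^c)\le Ce^{-cNx^2},\qquad C_0\varepsilon\le x\le1.\tag{A.4}$$

LEMMA A.2. *There is a constant $x_0\in(0,1]$ such that, for $\xi\in E_{x_0}$ and $z\in B(r)$, the equation $S(t;W_z)=0$ has a unique solution $\hat t(z)=z+\Delta(z)$ in $B(2r)$. It is holomorphic in $z$, even in $\xi$, and real for real $z$. With $\mathcal I(z)=-\partial_t\nu(z,z)$,*

$$|\Delta|\le C\tau,\qquad |\Delta-\mathcal I(z)^{-1}\zeta(z,z)|\le C\tau^2.\tag{A.5}$$

*As a function of $\xi\in E_{x_0}$, it is $CN^{-1/2}$-Lipschitz.*

PROOF. Consider the map $t\mapsto t+\mathcal I^{-1}N^{-1}S(t;W_z)$. By (A.1)–(A.3), its derivative on $B(2r)$ has norm at most $1/4+C\tau\le1/2$. It moves $z$ by at most $C\tau$. It therefore has at most one fixed point in $B(2r)$, and it preserves the closed ball of radius $2C\tau<r$ about $z$.

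The iterates starting at $z$ converge uniformly in $z$. Each is holomorphic in $z$, even in $\xi$, and real for real $z$, so the limit has these properties. Expanding (A.2) at $t=z$ gives

$$0=\zeta(z,z)-\mathcal I(z)\Delta+O(\tau|\Delta|+|\Delta|^2+\varepsilon^2).$$

By (A.3), $\|\mathcal I(z)^{-1}\|\le2L$. This proves (A.5).

For $\xi,\xi'\in E_{x_0}$ and $|u|<1$,

$$|\xi^TF_u\xi-\xi'^TF_u\xi'|=|(\xi-\xi')^TF_u(\xi+\xi')|\le2C_0N^{1/2}|\xi-\xi'|.$$

The two contractions thus differ by at most $CN^{-1/2}|\xi-\xi'|$. Their fixed points differ by at most twice this amount. $\square$

On $E_{x_0}$, define

$$\rho(z)=w(\hat t(z))/\tilde w(z),\qquad M(z)=a(z,\hat t(z))^T\xi.$$

Then $\rho$ is even in $\xi$, $M$ is odd, and $|\rho-1|\le C\tau$. Decrease $x_0$ so that $|\rho-1|\le1/5$. It will be decreased once more in Lemma A.3, independently of the choices that follow.

Fix $J\le J_n$, and set

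$$\delta=r/(4J),\qquad r_j=r-j\delta,\qquad x=c_1/J.$$

Here $c_1\le x_0$ is small enough that $|\Delta|\le\delta/2$ on $E_x$. Thus $\hat t$ maps $B(r_{j+1})$ into $B(r_j)$, and $r_{J+1}\ge r/2$. Take $c_0$ small enough that $x\ge\max(C_0\varepsilon,N^{-1/3})$.

Write $\bar{\mathbb P}$ and $\bar{\mathbb E}$ for probability and expectation conditional on $E_x$. Put $\pi_n=\mathbb P(E_x^c)+2e^{-c_rN}$, with $c_r$ from Assumption 4. Since $J\le c_0^3N/J^2$, (A.4) gives, for small $c_0$,

$$4^J\pi_n\le Ce^{-cN/J^2}\le CN^{-2}.\tag{A.6}$$

LEMMA A.3. *Uniformly in $z\in B(r)$,*

$$\bar{\mathbb E}(\tau+|M|)^4\le C\varepsilon^4,\qquad \bar{\mathbb E}e^{16|M|^2}\le C,\qquad \bar{\mathbb E}M=0,\qquad |\bar{\mathbb E}\Delta|+|\bar{\mathbb E}\rho-1|\le C\varepsilon^2.$$

*If $j\le J$ and $f$ is holomorphic with $|f|\le1$ on $B(r_j)$, then for $z\in B(r_{j+1})$,*

$$|f(\hat t(z))-f(z)|\le CJ\tau\ \text{ on }E_x,\qquad |\bar{\mathbb E}f(\hat t(z))-f(z)|\le CJ^2\varepsilon^2.\tag{A.7}$$

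PROOF. Integrating (A.4), and using $N^{-1/2}\le\varepsilon$, gives $\bar{\mathbb E}\tau^4\le C\varepsilon^4$.

Let $y\le x_0$ and $\xi,\xi'\in E_y$, with roots $\hat t,\hat t'$. Then

$$M(\xi)-M(\xi')=a(z,\hat t)^T(\xi-\xi')+\{a(z,\hat t)-a(z,\hat t')\}^T\xi'.$$

In the first term, $|a(z,\hat t)|\le C(\varepsilon+|\Delta|)\le Cy$. For the second, $t\mapsto a(z,t)^T\xi'$ is bounded by $N^{1/2}y$ on $B(r_0/2)$, so it is $CN^{1/2}y$-Lipschitz on $B(2r)$. Lemma A.2 now shows that $M$ is $Cy$-Lipschitz on $E_y$.

Extend its real and imaginary parts to the whole space, and take the odd parts of the extensions. These have mean zero, keep the Lipschitz bound, and are unchanged on $E_y$. Gaussian concentration yields

$$\mathbb P(|M|>\lambda,\ E_y)\le4e^{-c\lambda^2/y^2}.\tag{A.8}$$

The constant $c$ is unaffected by decreasing $x_0$. Requiring $c/x_0^2\ge17$ and taking $y=x_0$ proves the exponential moment bound.

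Next take $y=\min\{x_0,C_0\varepsilon(1+\lambda)^{1/2}\}$. From (A.4) and (A.8),

$$\mathbb P(|M|>\lambda\varepsilon,\ E_{x_0})\le4e^{-c\lambda^2/(1+\lambda)}+Ce^{-c(1+\lambda)}.$$

Hence $\bar{\mathbb E}|M|^4\le C\varepsilon^4$. Symmetry gives $\bar{\mathbb E}M=0$.

For a unit vector $u$, the variable $u^T\zeta(z,z)$ has mean zero and variance at most $C/N$. Therefore

$$|\bar{\mathbb E}\zeta(z,z)|\le CN^{-1/2}\mathbb P(E_x^c)^{1/2}\le C/N.$$

By (A.5), $|\bar{\mathbb E}\Delta|\le C\varepsilon^2$. The bound for $\bar{\mathbb E}\rho$ follows from $\rho-1=w'(z)\Delta/\tilde w(z)+O(\tau^2)$, which uses Assumption 2. Finally, (A.1) with increment $\Delta$ gives (A.7). $\square$

LEMMA A.4. *Let $\eta\sim N(0,1)$ be independent of $\xi$. For real $\psi\in B(r)$, put $\bar H=\{\eta-M(\psi)\}/\rho(\psi)$.*

(i) *The law of $(H,\hat\psi)$ under $\mathbb P_\psi$ and that of $(\bar H,\hat t(\psi))$ under $\bar{\mathbb P}$ differ by at most $\pi_n$ in total variation.*

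(ii) *The $\bar{\mathbb P}$-law $\bar{\mathcal L}(\psi)$ of $\bar H$ has density $q\mapsto\phi(q)+f_q(\psi)$, where $f_q$ is holomorphic on $B(r)$ and*

$$|f_q(z)|\le\lambda_q:=C\varepsilon^2e^{-q^2/10}.\tag{A.9}$$

PROOF. By (3.3), we may take $W=W_\psi$ and $U=\tilde b(\psi)^TW+\tilde w(\psi)\eta$. On the intersection of $E_x$ with the event in Assumption 4 for $\gamma=r$, uniqueness gives $\hat\psi=\hat t(\psi)$, and then $H=\bar H$. The latter event fails with $\bar{\mathbb P}$-probability at most $2e^{-c_rN}$. Conditioning changes probabilities by at most $\mathbb P(E_x^c)$. This proves (i).

The density of $\bar H$ is $\bar{\mathbb E}\{\rho\phi(q\rho+M)\}$. For fixed $n$ and $q$, the integrand is bounded on $B(r)\times E_x$ and holomorphic in $z$. Its expectation is therefore holomorphic.

For $0\le\theta\le1$, put

$$y_\theta=\theta\{q(\rho-1)+M\},\qquad \chi(\theta)=\{1+\theta(\rho-1)\}\phi(q+y_\theta).$$

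Since $q$ is real and $|\rho-1|\le1/5$,

$$\operatorname{Re}\{(q+y_\theta)^2\}\ge q^2/2-3|y_\theta|^2\ge q^2/4-6|M|^2.$$

Differentiating twice, and absorbing polynomial factors into the exponential, gives

$$|\chi''(\theta)|\le C(\tau+|M|)^2e^{4|M|^2-q^2/10}.$$

Also $\chi(0)=\phi(q)$ and

$$\chi'(0)=(\rho-1)\{\phi(q)+q\phi'(q)\}+M\phi'(q).$$

Taylor's formula, Lemma A.3 and the Cauchy–Schwarz inequality prove (A.9). $\square$

PROOF OF THEOREM 3.1. Define $\bar{\mathcal B}f(z)=f(z)-\bar{\mathbb E}f(\hat t(z))$. Put $\vartheta=CJ^2\varepsilon^2$, which is at most $1/2$ for small $c_0$. By (A.7) and (A.9), $\bar{\mathcal B}^jf_q$ is holomorphic and bounded by $\vartheta^j\lambda_q$ on $B(r_j)$.

The sum $\tilde f_q=\sum_{j<J}\bar{\mathcal B}^jf_q$ is thus bounded by $2\lambda_q$ on $B(r/2)$. Telescoping gives

$$|\bar{\mathbb E}\tilde f_q(\hat t(\psi_0))-f_q(\psi_0)|=|\bar{\mathcal B}^Jf_q(\psi_0)|\le\vartheta^J\lambda_q.$$

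By (A.1), $\tilde f_q$ is $C\lambda_q$-Lipschitz on $B(r/4)$, which contains $\hat t(\psi_0)$. By Lemma A.2, $\tilde f_q(\hat t(\psi_0))$ is $C\lambda_qN^{-1/2}$-Lipschitz in $\xi\in E_x$. After extension, the Gaussian variance bound shows that its $\bar{\mathbb P}$-variance is at most $C\lambda_q^2/N$.

Add the bias and the standard deviation, and integrate over $q$. Since $\bar{\mathcal B}$ annihilates constants,

$$\bar{\mathbb E}\Big\|\sum_{j<J}\bar{\mathcal B}^j\bar{\mathcal L}(\hat t(\psi_0))-\bar{\mathcal L}(\psi_0)\Big\|_{TV}\le C\varepsilon^2(N^{-1/2}+\vartheta^J).\tag{A.10}$$

It remains to remove the conditioning. Let $d_j$ be the supremum of $\|\mathcal B^j\mathcal L-\bar{\mathcal B}^j\bar{\mathcal L}\|_{TV}$ over the real points of $B(r_j)$. We have $\|\mathcal B^j\mathcal L\|_{TV}\le2^j$ on all of $\Psi$. Lemma A.4(i) therefore gives

$$d_0\le\pi_n,\qquad d_{j+1}\le2d_j+2^{j+1}\pi_n,$$

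and so $d_j\le(j+1)2^j\pi_n$.

One more application of Lemma A.4(i), at $\psi_0$, shows that the left sides of (3.5) and (A.10) differ by at most $C4^J\pi_n$. By (A.6), this is $O(\varepsilon^2N^{-1/2})$. This proves (3.5), and $J=1$ gives (3.4). $\square$

PROOF OF THEOREM 3.2. Put $q_0=\Phi^{-1}(\alpha)$, $\phi_0=\phi(q_0)$ and $\Theta_z(y)=\Phi\{y\rho(z)+M(z)\}$. For complex $y$ with $|y-q_0|\le\varepsilon$, we have $|y\rho+M-q_0|\le C\tau+|M|$. Hence

$$|\Theta_z'(y)-\phi_0|\le\Xi:=C(\tau+|M|)e^{4|M|^2},\qquad \bar{\mathbb E}\Xi^2\le C\varepsilon^2,\tag{A.11}$$

the second bound following from Lemma A.3.

We first construct a holomorphic counterpart of (3.2), starting from $\bar Q_0=q_0$. Suppose that $\bar Q_j$ is holomorphic on $B(r_j)$, real at real points, and within $\varepsilon/2$ of $q_0$. For $|u|\le\varepsilon/2$ and $z\in B(r_{j+1})$, set

$$\Lambda_j(u,z)=\bar{\mathbb E}\Theta_z\{\bar Q_j(\hat t(z))+u\}-\alpha,\qquad \gamma_j=\sup_z|\Lambda_j(0,z)|.$$

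By (A.11),

$$|\partial_u\Lambda_j-\phi_0|\le\phi_0/2.\tag{A.12}$$

If $\gamma_j\le\phi_0\varepsilon/4$, the map $u\mapsto u-\Lambda_j(u,z)/\phi_0$ contracts the disk $|u|\le\varepsilon/2$ into itself. Its fixed point $\bar u_j(z)$ is holomorphic, real at real points, and satisfies

$$\Lambda_j(\bar u_j(z),z)=0,\qquad |\bar u_j|\le2\gamma_j/\phi_0.$$

Put $\bar Q_{j+1}=\bar Q_j+\bar u_j$. For $z\in B(r_{j+2})$, writing $\hat t=\hat t(z)$, we have

$$\Lambda_{j+1}(0,z)=\bar{\mathbb E}\big[\Theta_z\{\bar Q_j(\hat t)+\bar u_j(\hat t)\}-\Theta_z\{\bar Q_j(\hat t)+\bar u_j(z)\}\big].$$

By (A.11), its modulus is at most

$$\phi_0|\bar{\mathbb E}\bar u_j(\hat t)-\bar u_j(z)|+\bar{\mathbb E}\{\Xi|\bar u_j(\hat t)-\bar u_j(z)|\}.$$

The two bounds in (A.7) now give $\gamma_{j+1}\le\vartheta\gamma_j$, where $\vartheta=CJ^2\varepsilon^2\le1/2$ for small $c_0$.

To start the induction, note that $\Lambda_0(0,z)=\int_{-\infty}^{q_0}f_q(z)\,dq$. This holds for real $z$ by Lemma A.4, and hence on $B(r)$ by the identity theorem. Thus $\gamma_0\le C\varepsilon^2$. The corrections $\bar u_j$ then sum to at most $C\varepsilon^2\le\varepsilon/2$ in modulus. The construction therefore continues through $j=J$, and

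$$\gamma_J\le C\varepsilon^2\vartheta^J,\qquad |\bar Q_J-q_0|\le C\varepsilon^2.\tag{A.13}$$

We next compare this construction with (3.2). Let $d_j$ now denote the supremum of $|Q_j-\bar Q_j|$ over the real points of $B(r_j)$, so that $d_0=0$. For real $\psi\in B(r_{j+1})$,

$$\alpha+\Lambda_j(u,\psi)=\bar{\mathbb P}\{\bar H\le\bar Q_j(\hat t(\psi))+u\}.$$

The points $\bar u_j(\psi)\pm4\pi_n/\phi_0$ lie in $[-\varepsilon/2,\varepsilon/2]$. By (A.12), this probability is at least $\alpha+2\pi_n$ at the upper point and at most $\alpha-2\pi_n$ at the lower one.

Replacing $\bar Q_j$ by $Q_j$ shifts the threshold by at most $d_j$. Passing to $\mathbb P_\psi$ changes the probability by at most $\pi_n$. Hence

$$|u_j(\psi)-\bar u_j(\psi)|\le d_j+4\pi_n/\phi_0.$$

It follows that $d_{j+1}\le2d_j+C\pi_n$, so $d_J\le C2^J\pi_n$.

Given $\xi\in E_x$, the density of $\bar H$ is at most 1. Therefore

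$$|\mathbb P\{H\le Q_J(\hat\psi)\}-\alpha|\le\gamma_J+d_J+\pi_n.$$

With (A.6) and (A.13), this proves (3.6). The last assertion follows from the same bounds, since $\hat\psi\in B(r_J)$ with probability at least $1-\pi_n$. $\square$

PROOF OF PROPOSITION 3.1. Write $(U,W)=\mathsf C(v,e)$ for a fixed matrix $\mathsf C$. Then $\Gamma=\mathsf C\operatorname{diag}(D,R)\mathsf C^T$, and $\Gamma(\psi_0)=I$ implies $\|\mathsf C\|^2\le L$. Assumption 1 follows from (A.1) for small $r_0$, using $\|V-I\|_F\le n^{1/2}\|V-I\|$.

The singular values of $K$ lie in $[L^{-1/2},L^{1/2}]$. Thus $\Sigma^{-1}$ and $V^{-1}$ are bounded and holomorphic on a complex neighborhood of $\Psi$ of fixed radius. Also, (b) gives

$$\|V(t)-V(\psi)\|_F^2\ge cn|t-\psi|^2,\qquad t,\psi\in\Psi.\tag{A.14}$$

Assumption 2 is trivial in version (III). The generalized least squares residual is $\Sigma KV^{-1}W$, and multiplying it by $I-P$ gives the ordinary residual. Hence, in version (I),

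$$s(\psi_0)(b-\tilde b)^T=(Pm)^T\Sigma KV^{-1}.$$

In versions (I) and (II),

$$s(\psi_0)^2(\tilde w^2-w^2)=(Pm)^T(\Sigma-\Sigma KV^{-1}K^T\Sigma)Pm.$$

Since $s(\psi_0)\ge\sigma_T(\psi_0)$ and $h\to0$, these formulas define holomorphic extensions with $|b-\tilde b|^2+|w-\tilde w|\le Ch$. This is Assumption 2.

The REML equations have $A_j=V^{-1}(\partial_jV)V^{-1}$ and $g=0$. The bounds on $A_u$ follow from (A.1). The matrix $\mathcal I$ is symmetric, and (A.14) gives $\mathcal I\ge cI$. The ML equations have the same $A_j$, with

$$g_j=-\operatorname{tr}\{(\Sigma^{-1}-KV^{-1}K^T)\partial_j\Sigma\}.$$

The matrix in parentheses is bounded and annihilates $\Sigma K$, so its rank is at most $p$. Thus $|u^Tg|\le Cp|u|$, which proves Assumption 3.

For Assumption 4, note that REML minimizes $\ell(t)=\log\det V(t)+W^TV(t)^{-1}W$. The eigenvalues $\lambda_i$ of $V(t)^{-1}V(\psi)$ are bounded above and away from zero. By (A.14),

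$$\mathbb E_\psi\{\ell(t)-\ell(\psi)\}=\sum_i(\lambda_i-1-\log\lambda_i)\ge cn|t-\psi|^2.$$

Conditions (a) and (b) bound the diameter of $\Psi$. It is therefore covered by $C^k$ balls of a small fixed radius with centers in $\Psi$. Apply Lemma A.1 on each ball to $V(\psi)^{1/2}V(t)^{-1}V(\psi)^{1/2}$. For every fixed $y\in(0,1]$, this gives

$$\mathbb P_\psi\Big\{\sup_{t\in\Psi}|\ell(t)-\mathbb E_\psi\ell(t)|>ny\Big\}\le C^ke^{-cny^2}.$$

Take $y$ to be a small multiple of $\gamma^2$, and recall that $k=o(n)$. Outside an exponentially unlikely event, every minimizer lies within $\gamma$ of $\psi$. It is then an interior point, and so a root of $S$.

Up to a constant, the profile ML criterion is $\ell(t)-\log\det\{X_0^T\Sigma(t)^{-1}X_0\}$, where $X_0$ is an orthonormal basis for the columns of $X$. The extra term is $O(p)=o(n)$ uniformly on $\Psi$, so the same argument applies. $\square$

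PROOF OF THEOREM 4.1. We first construct (4.1). Take independent symmetric matrices $G_2',\dots,G_k'$ with zero diagonal and independent $N(0,1/n')$ entries above it.

For real unit vectors $u,y$, the variable $y^T(\sum u_jG_j')y$ is centered normal with variance at most $2/n'$. Its supremum in modulus is at most four times its maximum over a $1/4$-net for $y$ and a $1/2$-net for $u$. These nets have at most $9^{n'}5^k$ pairs. A union bound gives $\|\sum u_jG_j'\|\le C|u|$ for all $u$, with probability tending to one.

The Gram matrix with entries $\operatorname{tr}(G_i'G_j')/n'$ has mean squared Frobenius distance $O(k^2/n^2)$ from the identity. Choose a realization that satisfies the norm bound and whose Gram matrix is at least $I/2$. Orthonormalize by the inverse square root of that matrix, and adjoin $G_1=I$. This gives (4.1).

The model satisfies (a) and (b). Since $Pm(z)=P\mathbf c/(1+z_1)$, we have $h\le Ch_0$. The preceding proof therefore gives Assumptions 1 and 2.

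At $\psi_0=(\theta,0,\dots,0)$, take $K=(1+\theta)^{-1/2}K_0$, $A_j=G_j$ and $g=0$. Assumption 3 holds with $\mathcal I=n'I/\{n(1+\theta)\}$. The unique root is $\tilde\psi$, and $\tilde\psi-\psi=\mathcal I^{-1}\zeta(\psi,\psi)$ when $W=W_\psi$. Thus (A.4) gives Assumption 4.

We now compare $\mathbb P_\theta(H\le1)$ at $\theta=1$ and $\theta=2$. With $\xi=(1+\theta)^{-1/2}K_0^TY$,

$$\Sigma(\tilde\psi)=(1+\theta)(I+\Omega),\qquad \Omega=\frac1{n'}\sum_j(\xi^TG_j\xi-\operatorname{tr}G_j)G_j^+.$$

Define

$$\chi_1=\mathbf c^T\{(I+\Omega)^{-1}-I\}\mathbf c,\qquad \chi_2=\mathbf c^T\{(I+\Omega)^{-1}-I\}K_0\xi.$$

As functions of $\xi$, neither depends on $\theta$. Here $\sigma_T^2(t)=1-\mathbf c^T\Sigma(t)^{-1}\mathbf c$ and $s^2(\psi_0)=(\theta+h_0)/(1+\theta)$. Substitution gives

$$\rho(\psi_0)^2=\frac{\theta-\chi_1}{\theta+h_0},\qquad M(\psi_0)=-\frac{\chi_2}{(\theta+h_0)^{1/2}}.$$

Take $J=1$, and let $\mathbb E'$ denote expectation conditional on the intersection of the two events $E_x$ belonging to $\theta=1$ and $\theta=2$. This intersection is symmetric and has probability $1-O(e^{-cn})$. The fourth moment bound of Lemma A.3 remains valid for $\mathbb E'$. On the intersection, $\|\Omega\|\le C\tau$ and $h_0\le\tau^2$, so

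$$\rho-1=-\frac{\chi_1+h_0}{2\theta}-\frac{\chi_1^2}{8\theta^2}+O(\tau^3).$$

Use $\Phi(1+y)=\Phi(1)+\phi(1)(y-y^2/2)+O(|y|^3)$ with $y=\rho-1+M$. The terms odd in $\xi$ have mean zero. By Lemma A.4(i), for $\theta=1,2$,

$$\mathbb P_\theta(H\le1)=\Phi(1)-\phi(1)\left\{\frac{h_0+\mathbb E'\chi_1+\mathbb E'\chi_2^2}{2\theta}+\frac{\mathbb E'\chi_1^2}{4\theta^2}\right\}+O(\varepsilon^3).\tag{A.15}$$

Next, $\chi_1=-\mathbf c^T\Omega\mathbf c+\mathbf c^T\Omega^2\mathbf c+O(\tau^3)$. By (4.1), the random coefficients of $\Omega$ are centered and uncorrelated, with variance $2/n'$. By Cauchy–Schwarz, conditioning changes the means of the two polynomial terms by an exponentially small amount. Thus

$$\mathbb E'\chi_1=\frac2{n'}\sum_j|G_j^+\mathbf c|^2+O(\varepsilon^3)\ge\frac kn-O(\varepsilon^3),$$

because $\sum|G_j^+\mathbf c|^2\ge(1-h_0)k$ and $h_0\to0$. Since $\phi(1)/4>1/20$, (A.15) gives, for large $n$,

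$$\mathbb P_2(H\le1)-\mathbb P_1(H\le1)\ge\frac{\phi(1)}4\varepsilon^2-O(\varepsilon^3)\ge\frac\kappa{20n}.$$

We finish with Le Cam's two-point argument. Divide $[1,2]$ into $\lceil n^{1/2}\rceil$ equal intervals. Across one of them, say $[\theta,\theta']$, the probability of $\{H\le1\}$ increases by at least $\kappa/(40n^{3/2})$.

The laws of $Y$ at its endpoints are $N(0,(1+\theta')I_n)$ and $N(0,(1+\theta)I_n)$. Their Kullback–Leibler divergence is at most

$$\frac n4\left(\frac{\theta'-\theta}{1+\theta}\right)^2\le\frac1{16}.$$

By Pinsker's inequality, their total variation distance is below $1/4$. The two events on which $\hat F$ is at distance less than $\kappa/(80n^{3/2})$ from the respective targets are disjoint. Their probabilities, each under its own law, therefore sum to at most $5/4$. At least one of them fails with probability at least $3/8$. $\square$
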